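\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\di}{\mathrm{d}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pinching theorems via volume growth]{A volume growth proof of the sharp pinching theorems for complete submanifolds in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\parindent=0mm
\parskip=2.5mm

\begin{abstract}
Magliaro, Mari, Roing \& Savas-Halilaj showed, by deforming the metric conformally, that the pinching theorems of Simons, Lawson, Chern, do Carmo \& Kobayashi and Alencar \& do Carmo remain true for complete submanifolds of the sphere. We give a short proof in which one integration by parts and Bishop's volume bound replace the conformal method. The same argument extends Santos' theorem on submanifolds with parallel mean curvature to the complete case, in every dimension and under the original pinching condition.
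\end{abstract}

\maketitle

\section{Introduction}

We write $\Sp^m$ for the unit sphere, $\Sp^m(r)$ for the sphere of radius $r$ and $\Sp^m_c$ for the sphere of curvature $c$. Manifolds are connected and have no boundary. Given an immersion $f\colon M^n\to\Sp^{n+p}$, $n\ge2$, with induced metric $g$, we let $A$ be its second fundamental form, $\bH=\frac1n\tr A$ its mean curvature vector, $H=|\bH|$, and $\Phi=A-g\otimes\bH$. We say that $M$ \emph{covers} a submanifold $\Sigma$ if, up to an ambient isometry, $f$ is a Riemannian covering of $\Sigma$.

The classical gap theorem of Simons \cite{simons} states that a compact minimal submanifold with $|A|^2\le np/(2p-1)$ is totally geodesic unless equality holds at every point. Lawson \cite{lawson}, for $p=1$, and Chern, do Carmo \& Kobayashi \cite{chern} settled the equality case: either $p=1$ and $M$ covers one of the Clifford tori
\[
T^{n,k}=\Sp^k\big(\sqrt{k/n}\big)\times\Sp^{n-k}\big(\sqrt{(n-k)/n}\big),\qquad 1\le k\le n-1,
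\]
or $n=p=2$ and $M$ covers the Veronese surface in $\Sp^4$. Alencar \& do Carmo \cite{alencar} found the counterpart for compact hypersurfaces of constant mean curvature $H$. Their threshold for $|\Phi|$ is the positive root $b=b(n,H)$ of
\begin{equation}\label{poly}
P(x)=x^2+c_nHx-n(1+H^2),\qquad c_n=\frac{n(n-2)}{\sqrt{n(n-1)}},
\end{equation}
and for $H>0$ it is attained by some of the \emph{$H(r)$-tori} $\Sp^{n-1}(r)\times\Sp^1(\sqrt{1-r^2})$. Higher codimension was treated by Santos \cite{santos}.

Suppose now that $M$ is a hypersurface with $|\Phi|\le b$ which is merely complete. Simons' formula still yields
\begin{equation}\label{logistic}
\Delta|\Phi|^2\ge2|\Phi|^2\big(b^2-|\Phi|^2\big).
\end{equation}
The Omori--Yau principle disposes of the case $\sup|\Phi|<b$ (see \cite{pan,liu} for early results in the complete setting), but it leaves open the possibility that $|\Phi|$ approaches $b$ at infinity. This was ruled out by Magliaro, Mari, Roing \& Savas-Halilaj \cite{mmrs}. Building on \cite{colbrie,shenye,catino}, they multiply $g$ by a dimension-dependent power of $b^2-|\Phi|^2$, construct a shortest divergent geodesic of the new metric, and derive a contradiction from weighted estimates of its second variation.

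Our purpose is to show that none of this is needed. If $|\Phi|<b$, we multiply \eqref{logistic} by $\varphi^2|\Phi|^2/(b^2-|\Phi|^2)$, where $\varphi$ is a cut-off function. The denominator disappears after integrating by parts and completing a square, and what is left is
\[
2b^2\int_M|\Phi|^4\varphi^2\le\int_M|\Phi|^4|\nabla\varphi|^2 .
\]
Unless $\Phi\equiv0$, this makes the integral of $|\Phi|^4$ over balls grow exponentially. But $|\Phi|$ is bounded and the pinching forces $\Ric\ge0$, so the growth is at most polynomial. This proves the main part of the following result.

\begin{theorem}[{\cite[Theorem 1.1]{mmrs}}]\label{thm_cmc}
Assume that the complete hypersurface $f\colon M^n\to\Sp^{n+1}$ has constant mean curvature $H\ge0$ and satisfies $|\Phi|\le b(n,H)$. Then $M$ is a totally umbilic sphere or $|\Phi|\equiv b(n,H)$. The second alternative occurs exactly in the following cases:
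\begin{itemize}
\item[(a)] $H=0$, and $M$ covers some Clifford torus $T^{n,k}$;
\item[(b)] $H>0$, $n\ge3$, and $M$ covers an $H(r)$-torus with $r^2<(n-1)/n$;
\item[(c)] $H>0$, $n=2$, and $M$ covers an $H(r)$-torus with $r^2\ne1/2$.
\end{itemize}
\end{theorem}

\begin{remark}
Some comments on the statement and on the sources of the proof follow.
\begin{enumerate}
\item As in \cite{mmrs}, $M$ may be one-sided when $H=0$.
\item The starting point is the same as in \cite{mmrs}: inequality \eqref{logistic}, and the strong maximum principle for $b^2-|\Phi|^2$. It is also noted there that $\Ric\ge0$, by an estimate of Leung \cite{leung}, and that this settles the case $n=2$ through parabolicity. Our contribution is Lemma \ref{lem_liouville}, which makes volume growth sufficient in every dimension. No result of \cite{mmrs} is used.
\item The techniques behind that lemma are classical. Dividing a test function by a positive supersolution is familiar from the theory of stable minimal surfaces \cite{fcs}. For the passage from integral inequalities to exponential volume growth, see Brooks \cite{brooks} and Pigola, Rigoli \& Setti \cite{prs}. Volume comparison also plays a role, on pointed limits, in recent work of Li \& Xu \cite{lixu} on a different pinching problem.
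\item Inequality \eqref{logistic} says that $b^2-|\Phi|^2$ is a stationary supersolution of the Fisher--KPP equation. In $\R^n$, the lemma reflects the hair-trigger effect of Aronson \& Weinberger \cite{aw}. For \emph{solutions} of that equation on manifolds with $\Ric\ge0$, a Liouville theorem can be found in \cite{lu}.
\end{enumerate}
\end{remark}

For minimal submanifolds of arbitrary codimension, the statement is the following.

\begin{theorem}[\cite{mmrs}]\label{thm_min}
Assume that the complete minimal submanifold $f\colon M^n\to\Sp^{n+p}$, $p\ge1$, satisfies
\[
|A|^2\le\frac{np}{2p-1}.
\]
If $M$ is not a totally geodesic sphere, then equality holds everywhere, and either
\begin{itemize}
\item[$i)$] $p=1$ and $M$ covers some Clifford torus $T^{n,k}$, or
\item[$ii)$] $n=p=2$ and $M$ covers the Veronese surface.
\end{itemize}
\end{theorem}

Submanifolds with non-zero parallel mean curvature are handled in \cite{mmrs} for $n\le6$, under a hypothesis stronger than that of Santos. Theorem \ref{thm_pmc} in Section \ref{sec_high} removes both restrictions.

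\section{Proof of Theorem \ref{thm_cmc}}

For a normal vector $\xi$, we regard $\Phi_\xi=\langle\Phi,\xi\rangle$ as a traceless symmetric endomorphism of $TM$, and we write $\Phi_\alpha$ for the components of $\Phi$ in an orthonormal normal frame. We begin with the Ricci bound, a form of the estimate in \cite{leung}.

\begin{lemma}\label{lem_ricci}
Every immersion $f\colon M^n\to\Sp^{n+p}$ satisfies
\[
\Ric\ge\frac{n-1}{n}\,Q\,g,\qquad\text{where}\quad Q=n(1+H^2)-c_n|\Phi_{\bH}|-|\Phi|^2.
\]
\end{lemma}

\begin{proof}
For a unit vector $X$, the Gauss equation gives
\[
\Ric(X,X)=(n-1)(1+H^2)+(n-2)\langle\Phi_{\bH}X,X\rangle-\sum_\alpha|\Phi_\alpha X|^2.
\]
Each eigenvalue $t$ of a traceless symmetric endomorphism $T$ is minus the sum of the others, so $t^2\le(n-1)(|T|^2-t^2)$. Hence $|TX|^2\le\frac{n-1}{n}|T|^2$. Apply this to $\Phi_{\bH}$ and to each $\Phi_\alpha$.
\end{proof}

The next lemma is the heart of the proof. In this section it is applied to a smooth function; the Lipschitz case is needed only for Theorem \ref{thm_pmc}.

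\begin{lemma}\label{lem_liouville}
Let $M^n$ be complete with $\Ric\ge0$, and let $a,\kappa$ be positive constants. If a locally Lipschitz function $w\colon M\to[0,a]$ satisfies
\begin{equation}\label{eq_w}
\Delta w\ge\kappa\,w(a-w)
\end{equation}
in the weak sense, then $w\equiv0$ or $w\equiv a$.
\end{lemma}

\begin{proof}
Suppose that $w\not\equiv a$. The function $u=a-w\ge0$ is superharmonic, so it is positive by the strong maximum principle. Let $\varphi$ be Lipschitz with compact support, and test \eqref{eq_w} against $\varphi^2w/u$. Since $\nabla(w/u)=a\nabla w/u^2$, we get
\begin{equation}\label{key}
\kappa\int_Mw^2\varphi^2
\le-\int_M\left(a\Big|\frac{\varphi\nabla w}{u}\Big|^2+2\Big\langle\frac{\varphi\nabla w}{u},w\nabla\varphi\Big\rangle\right)
\le\frac1a\int_Mw^2|\nabla\varphi|^2 .
\end{equation}
Let $\rho$ be the distance from a fixed point, $B_R=\{\rho<R\}$ and $I(R)=\int_{B_R}w^2$. For $\varphi=\min\{1,(R+1-\rho)_+\}$, inequality \eqref{key} gives $\kappa a\,I(R)\le I(R+1)-I(R)$. We iterate this $j$ times and use Bishop's volume bound:
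\[
(1+\kappa a)^jI(R)\le I(R+j)\le a^2\vol(B_{R+j})\le a^2\omega_n(R+j)^n,
\]
where $\omega_n$ is the volume of the Euclidean unit ball. Letting $j\to\infty$ shows that $I(R)=0$ for every $R$, that is, $w\equiv0$.
\end{proof}

Now let $f$ be as in Theorem \ref{thm_cmc}. If $M$ is one-sided we work on its two-sided double cover, which has the same image. Choose the unit normal $\nu$ with $\bH=H\nu$, and identify $A$ and $\Phi$ with endomorphisms. We use Simons' identity and Okumura's inequality \cite{okumura} for traceless symmetric matrices (for both, see also \cite{alencar}):
\begin{gather}
\tfrac12\Delta|\Phi|^2=|\nabla\Phi|^2+|\Phi|^2\big(n(1+H^2)-|\Phi|^2\big)+nH\tr\Phi^3,\label{simons}\\
n|\tr\Phi^3|\le c_n|\Phi|^3.\notag
\end{gather}
Here $|\Phi_{\bH}|=H|\Phi|$, so $Q=P(b)-P(|\Phi|)\ge b^2-|\Phi|^2\ge0$. Thus $\Ric\ge0$ by Lemma \ref{lem_ricci}, and
\begin{equation}\label{lap}
\tfrac12\Delta|\Phi|^2\ge|\nabla\Phi|^2+|\Phi|^2Q\ge|\nabla\Phi|^2+|\Phi|^2\big(b^2-|\Phi|^2\big).
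\end{equation}
Lemma \ref{lem_liouville}, with $w=|\Phi|^2$, $a=b^2$ and $\kappa=2$, shows that $\Phi\equiv0$ or $|\Phi|\equiv b$. This is the asserted dichotomy, and it only remains to identify $M$.

\textbf{Case 1:} $\Phi\equiv0$. Then $M$ is complete and totally umbilic, hence a round sphere.

\textbf{Case 2:} $|\Phi|\equiv b$. The classification is classical \cite{lawson,chern,alencar}; we include an argument that gives the global statement directly. By \eqref{lap}, $\nabla A=0$. So the principal curvatures are constant and their eigenbundles are parallel. A plane spanned by eigenvectors for distinct principal curvatures $\lambda,\mu$ therefore has zero curvature, which means that $1+\lambda\mu=0$. As $\Phi\neq0$, there are exactly two principal curvatures, $\lambda>0$ and $\mu=-1/\lambda$. Let $E$ be the eigenbundle of $\lambda$ and $k$ its rank.

Put $N=\lambda\nu-f$, and let $D$ be the derivative in $\R^{n+2}$. For a tangent vector $X$ and a section $Y$ of $E$,
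\[
D_X\,\di f(Y)=\di f(\nabla_XY)+\langle X,Y\rangle N,\qquad D_XN=-\di f(\lambda AX+X)\in\di f(E).
\]
Hence $\di f(E)\oplus\R N$ is a fixed $(k+1)$-dimensional subspace of $\R^{n+2}$. The projection of $f$ onto it has constant length $r=|\langle f,N\rangle|/|N|=(1+\lambda^2)^{-1/2}$. So $f$ is a local isometry into
\[
\Sp^k(r)\times\Sp^{n-k}\big(\sqrt{1-r^2}\big),
\]
and it is a covering because $M$ is complete.

Finally, we determine which of these products have $|\Phi|=b$. Take any of them, with the normal chosen so that $H\ge0$ and the factors ordered so that the first has positive principal curvature. From $\lambda=\sqrt{1-r^2}/r$ and $\mu=-1/\lambda$ we compute
\[
nH=\frac{k-nr^2}{r\sqrt{1-r^2}},\qquad n\tr\Phi^3=-\gamma_k|\Phi|^3,\qquad\text{where}\quad\gamma_k=\frac{n(2k-n)}{\sqrt{nk(n-k)}}.
\]
Since $\Phi$ is parallel and non-zero, \eqref{simons} becomes $P(|\Phi|)=(c_n-\gamma_k)H|\Phi|$. The numbers $\gamma_k$ increase strictly with $k$, and $\gamma_{n-1}=c_n$. Therefore $|\Phi|=b$ if and only if either $H=0$, that is $r^2=k/n$, or $H>0$ and $k=n-1$, in which case $r^2<(n-1)/n$. These are the cases (a), (b) and (c), because for $n=2$ exchanging the factors replaces $r^2$ by $1-r^2$. \qed

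\begin{remark}
Lemma \ref{lem_liouville} fails if the Ricci curvature is only bounded below. On hyperbolic space of dimension $n\ge3$, with metric $\di t^2+e^{2t}|\di x|^2$, the function $w=(1+e^{-t})^{-1}$ satisfies
\[
\Delta w=(n-2w)\,w(1-w)\ge(n-2)\,w(1-w).
\]
The Omori--Yau principle holds on that space, so it cannot by itself extract the dichotomy from \eqref{logistic}.
\end{remark}

\section{The higher-codimensional case}\label{sec_high}

In the minimal case, non-compact examples can only occur in codimension one.

\begin{proof}[Proof of Theorem \ref{thm_min}]
For $p=1$ this is Theorem \ref{thm_cmc} with $H=0$, since $b(n,0)^2=n$. For $p\ge2$ we have $|A|^2\le2n/3$, so Lemma \ref{lem_ricci} gives $\Ric\ge\frac{n-1}{3}g$. Then $M$ is compact by the Bonnet--Myers theorem, and the results of \cite{simons,chern} stated in the Introduction apply.
\end{proof}

We turn to non-zero parallel mean curvature. The pinching condition of Santos \cite{santos} is
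\begin{equation}\label{santos}
\Big(2-\frac1{p-1}\Big)|\Phi|^2+c_n|\Phi_{\bH}|\le n(1+H^2).
\end{equation}
It is not a bound on $|\Phi|$ alone, which is the obstacle to finding a conformal factor pointed out in \cite[Section 3]{mmrs}. We will see that for $p\ge3$ it implies compactness, while for $p=2$ its whole left-hand side satisfies \eqref{eq_w}.

\begin{theorem}\label{thm_pmc}
Assume that the complete submanifold $f\colon M^n\to\Sp^{n+p}$, $p\ge2$, has parallel mean curvature vector $\bH\ne0$ and satisfies \eqref{santos}. If $M$ is not a totally umbilic sphere, then equality holds everywhere in \eqref{santos}, and either
\begin{itemize}
\item[$i)$] $p=2$ and, for some constant $h\in[0,H]$, $|\Phi_{\bH}|=h|\Phi|$ and $M$ is a hypersurface of mean curvature $h$ in a hypersphere $\Sp^{n+1}_{1+H^2-h^2}$, where it covers a rescaled copy of one of the tori in Theorem \ref{thm_cmc}; or
\item[$ii)$] $n=2$, $p=3$, $\Phi_{\bH}=0$, and $M$ covers a Veronese surface in a hypersphere $\Sp^4_{1+H^2}$.
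\end{itemize}
\end{theorem}

\begin{proof}
Passing to the universal cover does not change the image, so we assume that $M$ is simply connected. We first record two standard facts about a parallel unit normal field $\xi$.

The tensor $\Phi_\xi$ is Codazzi and traceless. If $e_i$ is an orthonormal eigenbasis for it, with eigenvalues $t_i$ and sectional curvatures $K_{ij}$, then by \cite{chengyau}
\[
\tfrac12\Delta|\Phi_\xi|^2=|\nabla\Phi_\xi|^2+\tfrac12\sum_{i,j}K_{ij}(t_i-t_j)^2.
\]
By the Ricci equation, $\Phi_\xi$ commutes with all shape operators. Hence, whenever $t_i\ne t_j$, we have $A(e_i,e_j)=0$ and $K_{ij}=1+\langle\Phi(e_i,e_i)+\bH,\Phi(e_j,e_j)+\bH\rangle$. Expanding the sum gives
\begin{equation}\label{simons_xi}
\begin{split}
\tfrac12\Delta|\Phi_\xi|^2&=|\nabla\Phi_\xi|^2+n(1+H^2)|\Phi_\xi|^2+n\tr(\Phi_{\bH}\Phi_\xi^2)-\sum_\alpha\langle\Phi_\xi,\Phi_\alpha\rangle^2\\
&\ge|\nabla\Phi_\xi|^2+|\Phi_\xi|^2Q .
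\end{split}
\end{equation}
In the last step we used the Cauchy--Schwarz inequality and Santos' version of Okumura's inequality \cite{santos}: commuting traceless symmetric matrices $S,T$ satisfy $n|\tr(ST^2)|\le c_n|S||T|^2$.

Secondly, suppose that $\Phi_\xi\equiv0$, and put $\sigma=\langle\bH,\xi\rangle$, a constant. Then $v=\xi+\sigma f$ is a constant vector with $\langle f,v\rangle=\sigma$. So $M$ lies in a hypersphere $\Sp^{n+p-1}_{1+\sigma^2}$ with unit normal $\xi$, where it has mean curvature vector $\bH-\sigma\xi$ and the same tensor $\Phi$.

\textbf{Case 1:} $p\ge3$. Condition \eqref{santos} gives $Q\ge\frac12|\Phi|^2$, while $|\Phi_{\bH}|\le H|\Phi|$ gives $Q\ge-P(|\Phi|)$. As $P(0)<0$, the function $Q$ is bounded below by a positive constant. So $M$ is compact, by Lemma \ref{lem_ricci} and the Bonnet--Myers theorem. Evaluating \eqref{simons_xi} for $\xi=\bH/H$ at a maximum of $|\Phi_\xi|^2$ yields $\Phi_\xi\equiv0$. Thus $M$ is minimal in $\Sp^{n+p-1}_{1+H^2}$. After rescaling, \eqref{santos} is the hypothesis of Theorem \ref{thm_min} in codimension $p-1\ge2$, so $M$ is a totally umbilic sphere or is as in $ii)$, with equality in \eqref{santos}.

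\textbf{Case 2:} $p=2$. Now \eqref{santos} says that $Q\ge0$, so $\Ric\ge0$. Complete $\xi=\bH/H$ to an orthonormal normal frame $\xi,\eta$. Both fields are parallel, and adding the two instances of \eqref{simons_xi} gives
\[
\Delta|\Phi|^2\ge2|\nabla\Phi|^2+2|\Phi|^2Q.
\]
Moreover, $s_\varepsilon=(|\Phi_{\bH}|^2+\varepsilon)^{1/2}$ satisfies $|\nabla s_\varepsilon|\le|\nabla\Phi_{\bH}|$, so \eqref{simons_xi} implies $s_\varepsilon\Delta s_\varepsilon\ge|\Phi_{\bH}|^2Q$. Dividing by $s_\varepsilon$ and letting $\varepsilon\to0$, we obtain $\Delta|\Phi_{\bH}|\ge|\Phi_{\bH}|Q$ weakly. Set
\[
a=n(1+H^2),\qquad w=|\Phi|^2+c_n|\Phi_{\bH}|=a-Q.
\]
Then $w$ is locally Lipschitz, $0\le w\le a$, and
\[
\Delta w\ge2|\nabla\Phi|^2+w(a-w)
\]
weakly. By Lemma \ref{lem_liouville}, either $w\equiv0$ and $M$ is a totally umbilic sphere, or $w\equiv a$.

In the latter case $Q=0$, $\nabla\Phi=0$ and $\Phi\ne0$, so \eqref{simons_xi} is an equality. In particular $\langle\Phi_\xi,\Phi_\eta\rangle^2=|\Phi_\xi|^2|\Phi_\eta|^2$, that is, $\Phi_\xi$ and $\Phi_\eta$ are linearly dependent. Both are parallel, so some constant combination $\zeta$ of $\xi$ and $\eta$, of unit length, has $\Phi_\zeta\equiv0$. With $\sigma=\langle\bH,\zeta\rangle$, it follows that $M$ is a hypersurface of $\Sp^{n+1}_{1+\sigma^2}$ with mean curvature $h=\sqrt{H^2-\sigma^2}$, and that $|\Phi_{\bH}|=h|\Phi|$. The identity $w\equiv a$ now reads
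\[
|\Phi|^2+c_nh|\Phi|-n(1+\sigma^2+h^2)=0.
\]
After rescaling the hypersphere to unit radius, this is the equality case of Theorem \ref{thm_cmc}, which gives $i)$.
\end{proof}

\begin{remark}
In \cite[Theorem 3.1]{mmrs} it is assumed that $n\le6$ and that, for some $\theta\in[0,1]$, $|\Phi_{\bH}|\le\theta H|\Phi|$ and $|\Phi|$ does not exceed the positive root of
\[
\Big(2-\frac1{p-1}\Big)x^2+c_n\theta Hx-n(1+H^2).
\]
These hypotheses imply \eqref{santos}, and equality in \eqref{santos} forces $|\Phi|$ to equal that root. Theorem \ref{thm_pmc} therefore covers this situation for all $n$. In case $i)$ one finds $h=\theta H$ if $n\ge3$, and $h\le\theta H$ if $n=2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{alencar} H. Alencar and M. do Carmo, \emph{Hypersurfaces with constant mean curvature in spheres}, Proc. Amer. Math. Soc. \textbf{120} (1994), 1223--1229.

\bibitem{aw} D. G. Aronson and H. F. Weinberger, \emph{Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. \textbf{30} (1978), 33--76.

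\bibitem{brooks} R. Brooks, \emph{A relation between growth and the spectrum of the Laplacian}, Math. Z. \textbf{178} (1981), 501--508.

\bibitem{catino} G. Catino, P. Mastrolia and A. Roncoroni, \emph{Two rigidity results for stable minimal hypersurfaces}, Geom. Funct. Anal. \textbf{34} (2024), 1--18.

\bibitem{chengyau} S.-Y. Cheng and S.-T. Yau, \emph{Hypersurfaces with constant scalar curvature}, Math. Ann. \textbf{225} (1977), 195--204.

\bibitem{chern} S. S. Chern, M. do Carmo and S. Kobayashi, \emph{Minimal submanifolds of a sphere with second fundamental form of constant length}, Functional Analysis and Related Fields, Springer, 1970, 59--75.

\bibitem{colbrie} D. Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three manifolds}, Invent. Math. \textbf{82} (1985), 121--132.

\bibitem{fcs} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in $3$-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

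\bibitem{lawson} H. B. Lawson, \emph{Local rigidity theorems for minimal hypersurfaces}, Ann. of Math. \textbf{89} (1969), 187--197.

\bibitem{leung} P.-F. Leung, \emph{An estimate on the Ricci curvature of a submanifold and some applications}, Proc. Amer. Math. Soc. \textbf{114} (1992), 1051--1061.

\bibitem{lixu} J. Li and Z. Xu, \emph{Codimension reduction of minimal submanifolds with flat normal bundle in spheres}, arXiv:2610.07789.

\bibitem{liu} X. Liu, \emph{Complete submanifolds with parallel mean curvature in a sphere}, Proc. Japan Acad. Ser. A \textbf{73} (1997).

\bibitem{lu} Z. Lu, \emph{Liouville theorems and Harnack inequalities for Allen--Cahn type equation}, arXiv:2308.10760.

\bibitem{mmrs} M. Magliaro, L. Mari, F. Roing and A. Savas-Halilaj, \emph{Sharp pinching theorems for complete submanifolds in the sphere}, J. Reine Angew. Math. \textbf{814} (2024), 117--134. Numbering refers to arXiv:2401.17861.

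\bibitem{okumura} M. Okumura, \emph{Hypersurfaces and a pinching problem on the second fundamental tensor}, Amer. J. Math. \textbf{96} (1974), 207--213.

\bibitem{pan} Y. Pan, \emph{Pinching theorems of Simons type for complete minimal submanifolds in the sphere}, Proc. Amer. Math. Soc. \textbf{93} (1985), 710--712.

\bibitem{prs} S. Pigola, M. Rigoli and A. G. Setti, \emph{Maximum principles on Riemannian manifolds and applications}, Mem. Amer. Math. Soc. \textbf{174} (2005), no. 822.

\bibitem{santos} W. Santos, \emph{Submanifolds with parallel mean curvature vector in spheres}, Tohoku Math. J. \textbf{46} (1994), 403--415.

\bibitem{shenye} Y. Shen and R. Ye, \emph{On stable minimal surfaces in manifolds of positive bi-Ricci curvatures}, Duke Math. J. \textbf{85} (1996), 109--116.

\bibitem{simons} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. \textbf{88} (1968), 62--105.

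\end{thebibliography}

\end{document}
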